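\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exactly optimal covering designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{covering number} $C(v,k,t)$ is the least number of $k$-subsets of a
$v$-set that between them contain every $t$-subset. For fixed $k$ and $t$,
R\"odl's theorem gives its leading term. Its exact value for all large $v$ has
been known for $t\le2$ and for $(k,t)=(4,3)$.

We prove, for every $t$, that Sch\"onheim's lower bound of 1964 is the exact
value for all large $v$ outside a set of residue classes of density
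$O(k^{-2/t})$. In those classes the bound is off by $O(v^{t-2})$, and this order
can be attained. Johnson's bound for packings, that is, for constant weight
codes, is also exact outside a set of density $O(k^{-2/t})$. For $t=3$ we treat
every residue class, and determine $C(v,k,3)$ for every $k$ and all large $v$.
\end{abstract}

\section{Introduction}

A $(v,k,t)$ \emph{covering} is a collection of $k$-subsets of a $v$-set, its
\emph{blocks}, such that every $t$-subset lies in a block. We write $C(v,k,t)$
for the fewest blocks in a covering, and we fix $k>t\ge2$. Counting the blocks
through a point, and then through a second point, and so on, gives a bound of
Sch\"onheim~\cite{schonheim}:

\begin{theorem}
\[
C(v,k,t)\;\ge\;L(v,k,t):=\Bigl\lceil\frac vk\Bigl\lceil\frac{v-1}{k-1}\cdots
\Bigl\lceil\frac{v-t+1}{k-t+1}\Bigr\rceil\cdots\Bigr\rceil\Bigr\rceil .
\]
\end{theorem}

R\"odl~\cite{rodl} showed that the two sides are asymptotically equal. Gordon,
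Kuperberg, Patashnik and Spencer~\cite{gkps} gave two algorithms that achieve
this with relative error $O((\log v)^{-1/D})$, where $D=\binom kt-1$, and they
conjectured the true error of the random greedy algorithm. Their conjecture is
now settled. The exponent is due to Bohman, Frieze and Lubetzky~\cite{bfl} for
triangles and to Joos and K\"uhn~\cite{jk} in general, and the constant is found
in~\cite{openai} for triangles and by Keevash~\cite{leave} in general. These
results measure what one algorithm wastes. This paper is about the quantity that
the algorithms approximate.

The value of $C(v,k,t)$ for all large $v$ was found for $t=2$ by Caro and
Yuster~\cite{cy} (see also~\cite{cclw}), and for $(k,t)=(4,3)$ by Mills, Hartman,
Mullin and Ji (see~\cite{hmm,ji}). Keevash's existence theorem for
designs~\cite{keevash} shows that $C=L$ for large $v$ when none of the $t$
ceilings does any rounding. Keevash also observed that his theorem reduces the
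general problem to finding the smallest multigraph whose addition makes the
complete $t$-graph divisible. To our knowledge that minimization has not been
carried out for $t\ge3$ and general $k$. The closest work is by Javadi, Poorhadi
and Fallah~\cite{jpf}, who determine the packing number for triples in one of
several cases and bound it in the others.

We show that the answer is governed by the remainders in the $t$ divisions. For
large $v$ we have $C=L$ unless a zero remainder is followed by a positive
remainder smaller than a constant $A(t)$ (Theorem~\ref{t:main}). The constant
does not depend on $k$, and so the exceptional $v$ have density $O(k^{-2/t})$
(Corollary~\ref{c:density}). For every $v$ we get $C=L+O(v^{t-2})$
(Corollary~\ref{c:error}). For $t=3$ we resolve the exceptions as well
(Theorem~\ref{t:triples}). For $t\ge4$ we do not: some of the exceptional classes
are settled by a corrected form of Sch\"onheim's bound, but in the others we have
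only the error estimate.

Section~\ref{s:constructions} describes the construction. It builds the excess of
a covering one level at a time, starting from the empty set. At a positive
remainder the step is a decomposition of a nearly complete multigraph, for which
we use the theorem of Glock, K\"uhn, Lo and Osthus~\cite{gklo}. At a zero
remainder the multigraph is sparse, and that theorem does not apply. The main
work, in Section~\ref{s:lifted}, is to cross a whole run of zero remainders in
one step. Section~\ref{s:triples} treats triples.

\section{Covering Constructions}
\label{s:constructions}

An \emph{$r$-graph} will be an integer-valued function $G$ on the $r$-subsets of
a set, by default our $v$-set. It is \emph{simple} if its values are $0$ and $1$.
The \emph{degree} of a set $S$ is $d_G(S)=\sum_{e\supseteq S}G(e)$, and
$|G|=d_G(\emptyset)$. The degrees of the $(r-1)$-sets form an $(r-1)$-graph
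$\partial G$, with largest value $\Delta(G)$. For $|S|<r$,
\begin{equation}\label{e:deg}
d_{\partial G}(S)=(r-|S|)\,d_G(S).
\end{equation}
We write $K$ for the $r$-graph that is identically $1$, and $[P]$ for the
indicator of the $r$-subsets of $P$. A \emph{$q$-decomposition} of $G$ expresses
it as a sum of graphs $[P]$ with $|P|=q$. For one to exist $G$ must be
\emph{$q$-divisible}: $\binom{q-s}{r-s}$ must divide the degree of every $s$-set,
for all $s\le r$. \emph{Bounded} means bounded as $v\to\infty$ with the other
parameters fixed.

\subsection{Profiles and Excess}

A \emph{profile} is a sequence of integers $\ell_t=1,\ell_{t-1},\dots,\ell_0$
whose \emph{remainders}
\[
a_i=(k-i)\ell_i-(v-i)\ell_{i+1}\qquad(0\le i<t)
\]
are nonnegative. Level $i$ is \emph{active} if $a_i>0$ or $i=t$. For $i<t$ let
$h(i)$ be the first active level above $i$, and call $g_i=h(i)-i$ the \emph{gap}
at $i$. Thus $g_i\ge2$ exactly when $i\le t-2$ and $a_{i+1}=0$.

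The \emph{Sch\"onheim profile} takes each $\ell_i$ in turn as small as possible,
and ends with $\ell_0=L(v,k,t)$. The \emph{corrected profile} takes each $\ell_i$
as small as possible subject to $a_i=0$ or $a_i\ge g_i$. We call its last term
$L^*(v,k,t)$. For $t=2$ this correction is due to Hanani; see~\cite{mm} for it
and for related refinements.

Given a profile and a covering, let $\ell_j+X_j(S)$ be the number of blocks that
contain the $j$-set $S$. Double counting gives the \emph{excess equations}
\begin{equation}\label{e:excess}
\partial X_{j+1}=a_jK+(k-j)X_j\qquad(0\le j<t).
\end{equation}

\begin{lemma}\label{l:lower}
For the corrected profile and any covering, all $X_j$ are nonnegative. In
particular $C(v,k,t)\ge L^*(v,k,t)$.
\end{lemma}

\begin{proof}
Clearly $X_t\ge0$. Suppose that $X_j\ge0$ for $j>i$, and let an $i$-set $S$ lie
in $d$ blocks. Then $a:=(k-i)d-(v-i)\ell_{i+1}$ equals $\partial X_{i+1}(S)$, so
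$a\ge0$. For $i<j<h(i)$ we have $\partial X_{j+1}=(k-j)X_j$. So if $a>0$, then
$X_{h(i)}$ is positive on some superset $T$ of $S$, and $X_{i+1}$ is positive on
every $(i+1)$-subset of $T$. There are $g_i$ of these containing $S$, so
$a\ge g_i$. The minimality of $\ell_i$ now gives $d\ge\ell_i$.
\end{proof}

\subsection{Decompositions}

We use the following case of the main theorem of~\cite{gklo}, in its ``well
separated'' form (Theorem~9.1 there). For complete $F$ and empty $O$ it was first
proved by Keevash~\cite{keevash}.

\begin{theorem}\label{t:gklo}
Let $F$ be a nonempty simple $r$-graph on more than $r$ vertices, $r\ge1$. There
are $\eps>0$ and $\kappa$ such that the following holds for large $v$. Let $H$ be
a simple $r$-graph with $\Delta(K-H)\le\eps v$. Suppose that for each $s<r$, the
degrees of the $s$-sets in $H$ are multiples of the gcd of the degrees of the
$s$-sets in $F$. Let $O$ be a simple $(r+1)$-graph with $\Delta(O)\le\eps v$.
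Then $H$ is a sum of copies of $F$ such that no edge of $O$ lies in the vertex
set of a copy, and each $r$-set lies in the vertex sets of at most $\kappa$
copies.
\end{theorem}

We need a version for multigraphs. It comes from a greedy embedding of a kind
that is standard in~\cite{keevash,gklo}.

\begin{lemma}\label{l:greedy}
Let $q>r\ge1$ and $\eps=2^{-q-2}$. Let $Y\ge0$ be an $r$-graph with $\Delta(Y)$
bounded, and let $Z$ be simple with $\Delta(Z)\le\eps v$. For large $v$, the
edges $e$ of $Y$, taken with multiplicity, can be extended to distinct $q$-sets
$Q$ so that
\[
Z'=\sum_Q[Q]-Y
\]
is simple, is disjoint from $Z$, and has $\Delta(Z')$ bounded.
\end{lemma}

\begin{proof}
Let $\Delta(Y)\le\Delta$. Put $C_0=0$ and $C_{s+1}=q(C_s+\Delta+1)/\eps$. We
treat the edges in turn. The \emph{load} of a set is the number of sets $Q$
chosen so far that contain it. An $s$-set with $1\le s<r$ is \emph{full} if its
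load is at least $C_sv^{r-1-s}$. When extending $e$ we obey two rules. Every full
subset of $Q$ must lie in $e$, and no $r$-subset of $Q$ other than $e$ may lie in
$Z$ or in an earlier $Q$.

An $s$-set lies in at most $\Delta v^{r-1-s}$ edges of $Y$. So by the first rule
its load never exceeds $(C_s+\Delta+1)v^{r-1-s}$, for $0\le s<r$. Now build $Q$
by adding one vertex $x$ at a time, and let $S$ be an $s$-subset of the part
already built. If $s\le r-2$, then $S\cup\{x\}$ is full for at most
\[
\frac{q(C_s+\Delta+1)v^{r-1-s}}{C_{s+1}v^{r-2-s}}=\eps v
\]
vertices $x$. If $s=r-1$, then $S\cup\{x\}$ breaks the second rule for at most
$\eps v+O(1)$ vertices $x$. There are at most $2^q$ sets $S$, so a suitable $x$
exists. The second rule makes the $Q$ distinct and $Z'$ simple and disjoint from
$Z$. The bound on the loads of $(r-1)$-sets bounds $\Delta(Z')$.
\end{proof}

\begin{lemma}\label{l:dense}
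Let $q>r\ge1$. There is $\eps>0$ such that the following hold for large $v$.
\begin{enumerate}
\item[(a)] There is a simple $r$-graph $Z^0$ with $\Delta(Z^0)$ bounded such that
$K-Z^0$ has a $q$-decomposition.
\item[(b)] Let $\lambda\ge1$ be a bounded integer, let $Y\ge0$ have $\Delta(Y)$
bounded, and let $Z$ be simple with $\Delta(Z)\le\eps v$. If $\lambda K-Z+Y$ is
$q$-divisible, then it has a $q$-decomposition into distinct sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add fewer than $q!\,r!$ points to make the number of points congruent to
$r-1$ modulo $q!\,r!$. The complete $r$-graph is then $q$-divisible, so
Theorem~\ref{t:gklo} decomposes it. Delete the new points and the $q$-sets
through them, and let $Z^0$ consist of the $r$-sets left uncovered. An edge of
$Z^0$ through an $(r-1)$-set $S$ lies in the $q$-set that contained $S\cup\{x\}$,
for some new point $x$. So $\Delta(Z^0)\le q\cdot q!\,r!$.

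(b) Apply Lemma~\ref{l:greedy} to $Y+(\lambda-1)Z^0$ and $Z$. Subtracting the
resulting graphs $[Q]$ from $\lambda K-Z+Y$ leaves
\[
(\lambda-1)(K-Z^0)+(K-Z-Z').
\]
This is a sum of $\lambda$ simple $q$-divisible graphs. Decompose them in turn by
Theorem~\ref{t:gklo}, each time letting $O$ consist of the $(r+1)$-subsets of the
$q$-sets already used. Each $r$-set lies in a bounded number of those $q$-sets,
so $\Delta(O)$ is bounded.
\end{proof}

\subsection{Lifted Coverings}

Lemma~\ref{l:dense} gives a converse to the excess equations. This is Keevash's
reduction, in the form that we need.

\begin{lemma}\label{l:finish}
Take a profile with bounded remainders, and let $v$ be large. If $X_0=0$ and
$X_1,\dots,X_t\ge0$ are integer-valued solutions of~\eqref{e:excess}, then there
is a covering with $\ell_0$ blocks.
\end{lemma}

\begin{proof}
Since $\max X_{j+1}\le\Delta(X_{j+1})=a_j+(k-j)\max X_j$, all the $\Delta(X_j)$
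are bounded. The graphs $D_j=\ell_jK+X_j$ satisfy $\partial D_{j+1}=(k-j)D_j$, so
\eqref{e:deg} gives
\begin{equation}\label{e:harmonic}
d_{D_j}(S)=\binom{k-s}{j-s}D_s(S)\qquad(|S|=s\le j).
\end{equation}
Hence $D_t=K+X_t$ is $k$-divisible and $|D_t|=\binom kt\ell_0$. The
$k$-decomposition given by Lemma~\ref{l:dense}(b) is the required covering.
\end{proof}

For $i<h\le t$, a \emph{lift} of an $i$-graph $G$ to level $h$ is a sequence of
nonnegative graphs $X_{i+1},\dots,X_h$ with
\begin{equation}\label{e:lift}
\partial X_{i+1}=G,\qquad \partial X_{j+1}=(k-j)X_j\quad(i<j<h).
\end{equation}
A sum of liftable graphs is liftable. Our construction is the following.

\begin{algorithm}\label{a:lift}
{\rm Lifted $(v,k,t)$ Covering for a Given Profile}
\end{algorithm}
\begin{enumerate}
\item Set $X_j=0$ for all $j$ up to and including the lowest active level.
\item\label{step:lift} For each active level $i<t$, in increasing order, lift
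$a_iK+(k-i)X_i$ to level $h(i)$. This defines $X_{i+1},\dots,X_{h(i)}$.
\item Output a $k$-decomposition of $K+X_t$.
\end{enumerate}

By Lemma~\ref{l:finish}, the algorithm yields $\ell_0$ blocks provided that the
lifts in Step~\ref{step:lift} exist.

\section{Lifted Coverings and Sch\"onheim's Bound}
\label{s:lifted}

Given a constant $A$, call a level $i$ of a profile \emph{critical} if $g_i\ge2$
and $0<a_i<A$.

\begin{theorem}\label{t:main}
For each $t$ there is a constant $A=A(t)\ge t$ such that the following holds for
every fixed $k>t$ and all large $v$. If a profile has bounded remainders and no
critical level, then there is a $(v,k,t)$ covering with $\ell_0$ blocks. In
particular:
\begin{itemize}
\item if the Sch\"onheim profile has no critical level, then $C(v,k,t)=L(v,k,t)$;
\item if the corrected profile has no critical level, then $C(v,k,t)=L^*(v,k,t)$.
\end{itemize}
\end{theorem}

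The proof has three parts. We identify the arithmetic obstruction to lifting, we
lift nearly constant graphs on a few vertices, and we cut a large graph into such
pieces.

\subsection{The Lattice of a Gap}

Fix $i<h\le t$. For $s\le i<j\le h$ put
\[
c_{s,j}=\frac{(i-s)!}{(j-s)!}\prod_{i<l<j}(k-l).
\]
By~\eqref{e:deg}, any solution of~\eqref{e:lift} has
$d_{X_j}(S)=c_{s,j}\,d_G(S)$ for every $s$-set $S$. Let $\Lambda$ be the set of
$i$-graphs $G$, on any vertex set, for which all the numbers $c_{s,j}\,d_G(S)$
are integers. Equivalently, there are divisors $M_0,\dots,M_i$ of $t!$ such that
\[
G\in\Lambda\iff M_{|S|}\mid d_G(S)\ \text{ whenever }|S|\le i .
\]
So only finitely many lattices $\Lambda$ occur for a given $t$, whatever $k$ is.
If $h=i+1$, then $\Lambda$ consists of the $(i+1)$-divisible graphs.

\begin{lemma}\label{l:member}
Let $X_0,\dots,X_i$ be integer-valued and satisfy~\eqref{e:excess} for $j<i$, and
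let $h=h(i)$. Then $G=a_iK+(k-i)X_i$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
With $D_j$ as in Lemma~\ref{l:finish}, we have $G=(k-i)D_i-(v-i)\ell_{i+1}K$. For
$|S|=s\le i$, equation~\eqref{e:harmonic} gives
\[
\frac{d_G(S)}{i+1-s}=\binom{k-s}{i+1-s}D_s(S)-\binom{v-s}{i+1-s}\ell_{i+1}.
\]
The remainders strictly between levels $i$ and $h$ vanish, so
$\ell_{i+1}\prod_{i<l<j}(k-l)=\ell_j\prod_{i<l<j}(v-l)$ for $i<j\le h$. Therefore
\[
c_{s,j}\,d_G(S)=\binom{k-s}{j-s}D_s(S)-\binom{v-s}{j-s}\ell_j,
\]
which is an integer.
\end{proof}

\subsection{Local Lifts}

We use a theorem of Graver and Jurkat~\cite{gj} and of Wilson~\cite{wilson}: on
at least $2r+1$ vertices, an $r$-graph equals $\partial X$ for some
integer-valued $X$ if and only if it is $(r+1)$-divisible.

\begin{lemma}\label{l:local}
For $n\ge2t$ there are $\eta>0$ and $B$, depending only on $n$ and $t$, with the
following property. If $G\in\Lambda$ is a graph on an $n$-set whose values all
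lie between $(1-\eta)b$ and $(1+\eta)b$, for some $b\ge B$, then $G$ is liftable.
\end{lemma}

\begin{proof}
We choose $X_{i+1},\dots,X_h$ in turn on the same $n$-set. Write $G_i=G$ and
$G_j=(k-j)X_j$ for $j>i$, so that for $j<h$ we must solve $\partial X_{j+1}=G_j$.

The graph $G_j$ is $(j+1)$-divisible. Indeed, for an $s$-set $S$ the quotient
$d_{G_j}(S)/(j+1-s)$ equals $c_{s,j+1}d_G(S)$ if $s\le i$, and equals
$\binom{k-s}{j+1-s}X_s(S)$ if $i<s\le j$. So there is an integer solution.

Suppose that the values of $G_j$ are $(1\pm\eta_j)b_j$. The map $\partial$ is
onto over the reals. Applying a fixed linear right inverse to $G_j-b_jK$, we find
a real solution whose values are within $\gamma\eta_jb_j$ of $b_j/(n-j)$, where
$\gamma=\gamma(n)$. The integer solutions form a coset of a lattice that spans
the real kernel of $\partial$. So one of them is within some $\rho=\rho(n)$ of
the real solution in every coordinate, and we take it as $X_{j+1}$. Its values
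are $(1\pm\eta_{j+1})b_j/(n-j)$, where
\[
\eta_{j+1}=n(\gamma\eta_j+\rho/b_j).
\]
The next constant is $b_{j+1}=(k-j-1)b_j/(n-j)\ge b_j/n$. There are at most $t$
steps. So if $\eta$ is small and $B$ is large, then every $\eta_j$ is less than
$1$ and every $X_j$ is positive.
\end{proof}

\subsection{Global Lifts}

\begin{lemma}\label{l:global}
There is a constant $A=A(t)$ such that the following holds for large $v$. Let
$G=aK+Y\in\Lambda$, where $a\ge A$ is a bounded integer, $Y\ge0$, and $\Delta(Y)$
is bounded (with $Y=0$ if $i=0$). Then $G$ is liftable.
\end{lemma}

\begin{proof}
If $i=0$, then $G$ is a single number, and Lemma~\ref{l:local} applies. Let
$i\ge1$. All values of members of $\Lambda$ are multiples of $M_i$. So is $a$,
since $Y$ vanishes somewhere. We divide throughout by $M_i$, now calling $G$
liftable when $M_iG$ is. The lattice is still defined by divisors $M_s$ of
$N=t!$, Lemma~\ref{l:local} still holds, and now $M_i=1$. In this proof a
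\emph{constant} depends only on $t$ and $\Lambda$, and hence can be bounded in
terms of $t$ alone. A \emph{bounded} quantity may also depend on $k$, $a$ and the
bound on $\Delta(Y)$.

Fix $n\ge2t$ with $n\equiv i-1\pmod{N^2}$. Then $[P]\in\Lambda$ for every $n$-set
$P$. For $s<i$, let $m_s$ be the gcd of the degrees of the $s$-sets in all finite
simple members of $\Lambda$. Choose finitely many simple members $F_1,\dots,F_p$,
one of them complete on $n$ vertices, whose degrees already have these gcds. Let
$F\in\Lambda$ be their disjoint union, on $f\ge n$ vertices. For $1\le s<i$ the
gcd of the degrees of the $s$-sets in $F$ is $m_s$.

By Lemma~\ref{l:local} there is a constant multiple $B_0$ of $N$ such that
$B_0[P]$ is liftable for every $n$-set $P$. By Lemma~\ref{l:dense}(b), $f!\,K$
has an $n$-decomposition, so $B_0f!\,K$ is liftable.

We first remove the large values. Write $Y=B_0Y_1+Y_0$ with $0\le Y_0<B_0$, and
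write $a=\lambda B_0f!+a'$ with $0\le a'<B_0f!$. Lemma~\ref{l:greedy} gives
$n$-sets $Q$ with $\sum[Q]=Y_1+Z_1$, where $Z_1$ is simple and $\Delta(Z_1)$ is
bounded. Then
\begin{equation}\label{e:split}
G=B_0\sum[Q]+\lambda B_0f!\,K+G_1,\qquad G_1=a'K+Y_0-B_0Z_1 .
\end{equation}
The first term is liftable, and $G_1\in\Lambda$.

\begin{claim}
There is a constant $C$ such that $G_1=\sum_PF_P$, where $P$ runs over a list of
sets of size $n$ or $f$, each $F_P\in\Lambda$ is supported in $P$ and has values
in $[-C,C]$, and each $i$-set lies in at most $C$ members of the list.
\end{claim}

To prove the claim, take $Z^0$ from Lemma~\ref{l:dense}(a) with $q=n$, and put
\[
Y_2=G_1-a'(K-Z^0)=a'Z^0+Y_0-B_0Z_1 .
\]
The values of $Y_2$ are at most a constant in absolute value, and its support has
bounded $\Delta$. Write $Y_2=Y_3+NY_4$ with $0\le Y_3<N$. Apply
Lemma~\ref{l:greedy}, with $q=n$ and $Z=Z^0$, to the sum of $Y_3$ and the
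indicator of the support of $Y_4$. If a set $P$ extends an edge of $Y_3$, let
$F_P=[P]$. If it extends an edge $e$ of the support of $Y_4$, let $F_P$ equal
$NY_4(e)$ at $e$ and $0$ elsewhere. These pieces lie in $\Lambda$, and each
$i$-set is in at most $N+1$ of their sets $P$. Their sum is $Y_2+Z_2$, where
$Z_2$ is simple, is disjoint from $Z^0$, and has bounded $\Delta$. Thus
\[
G_1=(a'-1)(K-Z^0)+\sum F_P+H,\qquad H=K-Z^0-Z_2 .
\]
The first term is a sum of pieces $(a'-1)[P]$ over an $n$-decomposition.

It remains to cut up $H$, which is a simple member of $\Lambda$ with
$\Delta(K-H)$ bounded. Since $m_0$ divides $|H|$, we have
$|H|\equiv\sum_ju_j|F_j|\pmod{|F|}$ with $0\le u_j<|F|$. Remove from $H$ a total
of $u_j$ copies of $F_j$ for each $j$, placing all these copies inside pairwise
disjoint $f$-sets. This is possible because $H$ is nearly complete. What is left
is again a simple member of $\Lambda$, so its degrees are multiples of the $m_s$,
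and $|F|$ divides its size. By Theorem~\ref{t:gklo} it is a sum of copies of $F$,
with each $i$-set in the vertex sets of at most $\kappa$ of them. This proves the
claim.

The pieces $F_P$ may have negative values, so we pad them. By
Lemma~\ref{l:local} there is a constant multiple $B_1$ of $B_0$ such that
$B_1[P]$ is liftable for every set $P$ of size $n$ or $f$, and $B_1[P]+F_P$ is
liftable for every piece. In view of~\eqref{e:split}, it now suffices to lift
\begin{equation}\label{e:rest}
\lambda B_0f!\,K-B_1\sum_P[P].
\end{equation}

Take $\eps$ small enough for Lemma~\ref{l:dense} with both $q=n$ and $q=f$. Each
$(i-1)$-set lies in at most $Cv$ members of the list. Divide those members into
at most $\eps v/f$ groups, each of at most constant size. Join two members of the
list if they share an $i$-set or belong to a common group. The resulting graph
has at most constant maximum degree. Color it greedily, and then separate the two
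sizes. This splits the list into at most $C'$ classes, where $C'$ is a constant.

In each class the sets have a common size $q$, and the sum $Z$ of their graphs
$[P]$ is simple and $q$-divisible, with $\Delta(Z)\le\eps v$. By
Lemma~\ref{l:dense}(b), $f!\,K-Z$ has a $q$-decomposition. Hence $B_1(f!\,K-Z)$
is liftable. If $a\ge(C'B_1+B_0)f!$, then $\lambda B_0\ge C'B_1$. In that case
\eqref{e:rest} is the sum of these graphs, one for each class, and a nonnegative
multiple of $B_0f!\,K$. So it is liftable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $A\ge t$ as in Lemma~\ref{l:global}, and run Algorithm~\ref{a:lift}. Suppose
that it has reached an active level $i<t$. The graph $G=a_iK+(k-i)X_i$ lies in
$\Lambda$ by Lemma~\ref{l:member}. For $i\ge1$, $\Delta(X_i)$ is bounded as in
the proof of Lemma~\ref{l:finish}.

If $g_i=1$, then a lift of $G$ is just an $(i+1)$-decomposition. One exists
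trivially if $i=0$, and by Lemma~\ref{l:dense}(b) otherwise. If $g_i\ge2$, then
$a_i\ge A$, and Lemma~\ref{l:global} supplies the lift. So the algorithm
succeeds. The last two assertions follow from the lower bounds $L$ and $L^*$.
\end{proof}

\subsection{Estimating the Exceptions}

\begin{corollary}\label{c:error}
For all fixed $k>t$ we have $C(v,k,t)=L(v,k,t)+O(v^{t-2})$. More precisely, if
the highest critical level of the Sch\"onheim profile is $i$, then $C-L=O(v^i)$.
If moreover $a_i<g_i$, then $C-L=\Theta(v^i)$.
\end{corollary}

\begin{proof}
Keep the profile above level $i$. Choose $\ell_i,\dots,\ell_0$ so that their
remainders lie in $[A,A+k)$. The new profile has no critical level, and $\ell_j$
has changed by $O(v^{i-j})$, so Theorem~\ref{t:main} gives the upper bound. If
$a_i<g_i$, then the corrected profile first differs from the Sch\"onheim profile
at level $i$, where it is larger. Each later level multiplies the difference by
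$(v-j)/(k-j)$, up to a bounded error. So $L^*-L=\Omega(v^i)$.
\end{proof}

\begin{example}
Let $k=t+3$ and $v\equiv t+11\pmod{20}$. Then $a_{t-1}=0$ and $a_{t-2}=1$. So
$C-L$ has order exactly $v^{t-2}$.
\end{example}

\begin{corollary}\label{c:density}
We have $C(v,k,t)=L(v,k,t)$ for all large $v$ outside a union of residue classes
modulo $k(k-1)\cdots(k-t+1)$. These classes have density $O(k^{-2/t})$, where the
implied constant depends only on $t$.
\end{corollary}

\begin{proof}
We work with the Sch\"onheim profile. Put $P_j=\prod_{j\le l<t}(k-l)$, fix $j$
and $v_0$, and let $v=v_0+P_{j+1}u$. Downward induction on $l>j$ shows that
\[
\ell_l(v)=\ell_l(v_0)+(P_{j+1}/P_l)\,f_l(u)
\]
for some $f_l\in\mathbb Z[u]$, and that $a_l(v)=a_l(v_0)$ if $l<t$. Indeed, the
statement for $l+1$ shows that $(v-l)\ell_{l+1}$ changes by $P_{j+1}/P_{l+1}$
times an integer polynomial in $u$, and $P_{j+1}/P_{l+1}=(k-l)P_{j+1}/P_l$. In
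particular $a_l$ depends only on $v$ modulo $P_l$.

Now $a_j\equiv-\phi(u)\pmod{k-j}$, where $\phi(u)=(v-j)\ell_{j+1}(v)$ is an
integer polynomial of degree $t-j$. Its leading coefficient is
$P_{j+1}^{t-j-1}$, whose gcd with $k-j$ is bounded in terms of $t$.
Konyagin~\cite{konyagin} proved that a polynomial of degree $d$, whose
coefficients have gcd prime to $m$, has $O_d(m^{1-1/d})$ roots modulo $m$. After
dividing out a factor bounded in terms of $t$, this shows that in each class of
$v$ modulo $P_{j+1}$, any given value of $a_j$ occurs with relative density
$O(k^{-1/t})$.

Apply this first with $j=i+1$ and then with $j=i$. The $v$ for which $a_{i+1}=0$
and $a_i<A$ have density $O(k^{-2/t})$. Summing over $i$ and using
Theorem~\ref{t:main} completes the proof.
\end{proof}

\subsection{Packings}

Let $D(v,k,t)$ be the largest number of $k$-sets such that no $t$-set lies in two
of them. This is also the largest size of a binary code of length $v$, constant
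weight $k$ and minimum distance at least $2(k-t+1)$. Johnson's
bound~\cite{johnson} is $D\le u_0$, where $u_t=1$ and
$u_i=\lfloor(v-i)u_{i+1}/(k-i)\rfloor$. Define the remainders by
$a_i=(v-i)u_{i+1}-(k-i)u_i$, and define critical levels as before.

\begin{corollary}
If $v$ is large, $a_{t-1}>0$, and there is no critical level, then
$D(v,k,t)=u_0$. So Johnson's bound is exact for all large $v$ outside a union of
residue classes of density $O(k^{-2/t})$.
\end{corollary}

\begin{proof}
Put $D_j=u_jK-X_j$. The relations $\partial D_{j+1}=(k-j)D_j$ are again
equivalent to~\eqref{e:excess}, and Lemma~\ref{l:member} holds with a change of
sign. So Steps 1 and~\ref{step:lift} of Algorithm~\ref{a:lift} succeed. As
$a_{t-1}>0$, the last lift comes from Lemma~\ref{l:dense}(b), and so $X_t$ is
simple. Then $K-X_t$ is simple and $k$-divisible, and its $k$-decomposition is a
packing with $u_0$ blocks. The density is estimated as in
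Corollary~\ref{c:density}, and the condition $a_{t-1}=0$ adds only $1/(k-t+1)$.
\end{proof}

\section{Coverings of Triples}
\label{s:triples}

For $t=3$ we can also settle the critical cases. Take $\ell_2$ and $\ell_1$ from
the corrected profile, and write $a=a_1$. Explicitly,
\[
\ell_2=\Bigl\lceil\frac{v-2}{k-2}\Bigr\rceil,\qquad
\ell_1=\Bigl\lceil\frac{(v-1)\ell_2}{k-1}\Bigr\rceil,
\]
except that $\ell_1$ is larger by one when $k-2$ divides $v-2$ and $k-1$ divides
$(v-1)\ell_2+1$. For an integer $b$ put
\[
W=kb-v\ell_1,\qquad E=\frac{av+(k-1)W}2 .
\]

\begin{theorem}\label{t:triples}
For every $k\ge4$ and all large $v$, $C(v,k,3)$ is the least $b$ for which
$W\ge0$ and none of the following holds:
\begin{enumerate}
\item[(i)] $a=0$ and $W=1$;
\item[(ii)] $a_2=0$, $a=0$ and $W=2$;
\item[(iii)] $a_2=0$, $a\le3$, $W\le4$ and $3\nmid E$;
\item[(iv)] $a_2=0$, $a=3$, $W\le2$ and $E$ is odd;
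\item[(v)] $a_2=0$, $k=5$, $W\le7$ and $E\equiv2\pmod3$.
\end{enumerate}
\end{theorem}

\begin{example}
For $k=4$ the theorem gives $C=L$ for all large $v$, in agreement
with~\cite{hmm,ji}. For $k=5$ and $v\equiv53\pmod{60}$ we have $a_2=a=0$ and
$W\equiv2\pmod5$. The values $W=2$ and $W=7$ are excluded, so $C=L+2$.
\end{example}

Write $m=k-2$, $w=X_1$, $X=X_2$ and $y=X_3$. With $\ell_0=b$, the excess
equations are
\begin{equation}\label{e:triples}
|w|=W,\qquad d_X(x)=a+(k-1)w(x),\qquad \partial y=a_2K+mX,
\end{equation}
and then $|X|=E$. By Lemma~\ref{l:lower}, a covering with $b$ blocks gives a
nonnegative integer solution. By Lemma~\ref{l:finish}, a solution with $W$
bounded gives a covering. So we must show that a solution exists exactly when
(i)--(v) all fail. Call a vertex \emph{special} if $w(x)>0$, and \emph{ordinary}
otherwise. At most $W$ vertices are special.

The number $E=\binom k2b-\binom v2\ell_2$ is an integer. If $a_2=0$, then
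$a\ne1$, and
\[
mE=3\Bigl(\binom k3b-\binom v3\Bigr),\qquad ma=(k-1)(k-2)\ell_1-(v-1)(v-2).
\]
So when $a_2=0$,
\begin{equation}\label{e:parity}
3\nmid E\ \text{ implies }\ k\equiv2\pmod3,\qquad
a\text{ odd implies }k\text{ even}.
\end{equation}

\subsection{The Obstructions}

In cases (i) and (ii), Lemma~\ref{l:lower} shows that there is no solution. For
the other cases let $a_2=0$, and consider a solution. The \emph{link} of a vertex
$x$ is the multigraph $pq\mapsto y(xpq)$, in which $p$ has degree $mX(xp)$. We
simplify the pair $(X,y)$, keeping it nonnegative and keeping $\partial y=mX$.

If $a=2$, the link of an ordinary vertex $x$ is one edge $pq$ of multiplicity
$m$. Remove the triangle $xpq$ from $X$ and the triple from $y$. Repeating this
leaves only special vertices, and preserves $E$ modulo $3$.

If $a=3$, the link of an ordinary vertex $x$ is a triangle $pqr$ with
multiplicities $m/2$. If $p$ is also ordinary, then its link is the triangle
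$xqr$. In that case we remove $K_4$ from $X$ and its four triples from $y$, which
lowers $E$ by $6$. After all such removals, each remaining ordinary vertex has
three special neighbors. If $W\le2$ then nothing remains, so $E$ was even. This
rules out~(iv). In general, replace the three triples through a remaining
ordinary vertex by $m/2$ further copies of $pqr$, and delete its three edges from
$X$. Again only special vertices are left, and $E$ is preserved modulo $3$.

On four vertices $1,2,3,4$ we have $X(12)+X(34)=|y|/m=|X|/3$, so $3$ divides
$|X|$. This rules out~(iii).

In case (v) we have $m=3$, $a\in\{0,2\}$ and $|y|=|X|$. If $a=2$, then
$E\equiv2+2W\pmod3$, so $W\le6$. Reduce the values of $y$ modulo $3$, removing
triangles from $X$ accordingly. Then $|y|\equiv2\pmod3$. Degrees in $X$ are even,
since $3d_X(x)=2d_y(x)$, and none equals $2$, since $y\le2$. So every nonisolated
vertex is special and has degree at least $4$.

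Suppose that $y$ lives on a set of six vertices. All degrees in $y$ of points and
pairs are multiples of $3$. By inclusion--exclusion, every triple $T$ and its
complement $\bar T$ satisfy $y(T)+y(\bar T)\equiv|y|\equiv2\pmod3$. Hence
$|X|=|y|\ge20$. But the degrees in~\eqref{e:triples} allow $|X|\le18$ at most.

So $a=0$, and there are exactly seven nonisolated vertices, each of degree $4$.
As $y\le2$, each link is a cubic multigraph on four vertices: either $K_4$, or a
$4$-cycle with multiplicities $1,2,1,2$. Thus $X$ is simple and connected.
Adjacent vertices have links of the same type, because their common edge lies in
three triples of the support of $y$ in the first case and in two in the second.
The first type forces $X=K_5$. The second makes the support of $y$ have $28/3$
triples. Both are impossible, and this rules out~(v).

\subsection{The Constructions}

We use the following \emph{filling} fact. Suppose that some prescribed degrees
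are nonnegative multiples of $q-1$, that their sum is a multiple of $q(q-1)$, and
that none exceeds $1/q$ of the sum. Then they are the degrees of a sum of copies
of $K_q$. To see this, list each vertex of degree $d$ consecutively $d/(q-1)$
times, and deal the list out cyclically into sets of size $q$. The last condition
holds if the largest degree occurs at least $q$ times. It also holds if the
degrees are bounded and linearly many are positive.

Suppose that (i)--(v) all fail. First let $a_2>0$. If $a>0$, put all of $w$ on
one vertex. If $a=0$, put $w=1$ on $W$ vertices. Filling with $q=2$ gives $X$,
and Lemmas~\ref{l:member} and~\ref{l:dense}(b) give $y$.

From now on $a_2=0$, and we need a liftable multigraph $X$ with the degrees
in~\eqref{e:triples}. We build it from the pieces in Table~\ref{tab:pieces}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
piece & degrees & edges & liftable when\\
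\hline
$K_3$ & $2$ & $3$ & always\\
$K_4$ & $3$ & $6$ & $k$ even\\
$K_5$ & $4$ & $10$ & $k\equiv2\pmod3$\\
$K_6$ & $5$ & $15$ & $k$ even\\
$J$ & $5,5,5,5,5,3$ & $14$ & $k\equiv2\pmod6$\\
$J'$ & $10,6,6,6,6,6$ & $20$ & $k=5$\\
\hline
\end{tabular}
\end{center}
\caption{Liftable multigraphs.}\label{tab:pieces}
\end{table}

For $K_3$, $K_4$ and $K_5$ take $y$ constant, equal to $m$, $m/2$ and $m/3$. For
$K_6$ take $m/2$ copies of the twofold triple system on six points.

The multigraph $J$ is $K_5$ on $1,\dots,5$, with the edge $12$ doubled and a new
vertex $x$ joined to $3,4,5$. For distinct $p,q\in\{3,4,5\}$, put
$y(12p)=2m/3$, $y(xpq)=m/2$, and $y(1pq)=y(2pq)=y(345)=m/6$.

For $J'$, label six vertices $1,1,1,2,0,0$. Let $y(T)\in\{0,1,2\}$ be the sum,
modulo $3$, of the labels outside $T$. Then $3$ divides $\partial y$, and we put
$J'=\partial y/3$. The vertex labeled $2$ has $d_y=15$, and the others have
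$d_y=9$.

In each case below we place a few pieces and then fill.
Condition~\eqref{e:parity} ensures that the pieces used are liftable.

\medskip\noindent\emph{Case $a\ge4$.} Put all of $w$ on one vertex. If $a$ is
even, then all degrees are even. Place at most two disjoint copies of $K_5$ to
make the number of missing edges a multiple of $3$, and fill with triangles. If
$a$ is odd, use at most two disjoint copies of $J$ on ordinary vertices for the
same purpose. Partition the other vertices of odd degree into copies of $K_4$ and
at most one $K_6$, and fill with triangles.

\medskip\noindent\emph{Case $a=2$.} Here $(k-1)W$ is even, and we fill with
triangles. If $3\mid E$, put all of $w$ on one vertex. Otherwise $W\ge5$ and
$k\equiv2\pmod3$.
\begin{itemize}
\item If $k$ is even, take $w=(W-5,1,1,1,1,1)$. These six vertices have odd
degrees, each at least $9$. Place on them $K_6+K_5$ if $E\equiv1\pmod3$, and $J$
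if $E\equiv2\pmod3$.
\item If $k$ is odd, take $w=(W-4,1,1,1,1)$, and place one or two copies of $K_5$
on these vertices. This fails only if $k=5$ and $E\equiv2\pmod3$. In that case
$W\ge8$ by~(v), and we take $w=(W-5,1,1,1,1,1)$ and place $J'$.
\end{itemize}

\noindent\emph{Case $a=3$.} Here $k$ is even, $k\ge6$, and
$2E\equiv(k-1)W\pmod3$. Special vertices have degree at least $k+2$. We fill with
copies of $K_4$, so we must make the missing degrees multiples of $3$ and the
number of missing edges even.
\begin{itemize}
\item If $3\mid E$ and $W\le2$, then $E$ is even by~(iv). Put all of $w$ on one
vertex.
\item If $3\mid E$ and $W\ge3$, take $w=(W-2,1,1)$. Place $j$ triangles on these
vertices, where $0\le j\le5$, $2j\equiv k-1\pmod3$ and $j\equiv E\pmod2$. We have
$2j\le k+2$, since $j\in\{1,4\}$ when $k=6$.
\item If $3\nmid E$, then $k\ge8$, $k\equiv2\pmod3$, $W\ge5$ and $3\nmid W$. If
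$W\equiv2\pmod3$, take $w=(W-4,1,1,1,1)$ and place $K_5$. If $W\equiv1\pmod3$,
take $w=(W-6,1,1,1,1,1,1)$, and place two copies of $K_5$ that share three
vertices, together with a triangle on those three. In either case, if the number
of missing edges is odd, add three triangles on three vertices that so far have
degree~$4$. No degree used exceeds $10\le k+2$.
\end{itemize}

\noindent\emph{Case $a=0$.} We may assume that $W\ge3$, and we fill with
triangles. Suppose that $3\mid E$. If $k$ is odd, put $w=1$ on $W$ vertices. If
$k$ is even, then $W$ is even. For $W\ge6$ put $w=2$ on $W/2$ vertices, and for
$W=4$ use $(k-1)/3$ copies of $K_4$.

Suppose instead that $3\nmid E$, so that $k\equiv2\pmod3$, $3\nmid W$ and
$W\ge5$. Solutions can be added, and we have just found solutions with $W=6$ and,
for odd $k$, with $W=3$. So the following values suffice.
\begin{itemize}
\item $W=5$, $k$ odd. Put $w=1$ on five vertices and place $K_5$.
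\item $W=7$, $k$ odd. Here $k\ge11$ by~(v). Put $w=1$ on seven vertices, and
place two copies of $K_5$ that share three vertices.
\item $W=8$, $k$ even. Put $w=1$ on eight vertices, and place two disjoint copies
of $K_4$ and one $K_5$.
\item $W=10$. Put $w=2$ on five vertices and place two copies of $K_5$.
\end{itemize}
In each case the missing degrees are even and nonnegative, the largest occurs at
least three times, and the number of missing edges is a multiple of $3$. This
completes the proof of Theorem~\ref{t:triples}.\qed

\begin{corollary}
For each $k\ge4$ there is a modulus such that, on each of its residue classes,
$C(v,k,3)$ agrees with a cubic polynomial in $v$ for all large $v$.
\end{corollary}

\begin{proof}
The remainders, the least admissible $W$, and $E$ modulo $6$ are periodic in $v$.
Once they are fixed, $b$ is a cubic polynomial in $v$.
\end{proof}

Theorem~\ref{t:triples} shows that the critical levels cannot simply be dropped
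from Theorem~\ref{t:main}, since conditions (iii)--(v) give obstructions that
$L^*$ does not detect. We do not know whether $C(v,k,t)$ is eventually polynomial
on residue classes when $t\ge4$.

\end{document}
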